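\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Stationary shocks and blocking measures\\ for multilane exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the invariant measures of the simple exclusion process on $\Z\times\{0,\ldots,n-1\}$ with lane-dependent nearest neighbour rates. We prove that \textit{(i)} no extremal invariant measure is a shock with a non-degenerate density at one end, outside one exceptional configuration of the other end; \textit{(ii)} blocking measures exist if and only if the flux is positive on $(0,n)$ and has simple zeros at $0$ and $n$. For two lanes that communicate in both directions, this excludes shocks of amplitude $1$ for all parameter values. It determines all invariant measures outside two hypersurfaces of parameters, and settles four of the five questions left open by Amir, Bahadoran, Busani and Saada. For the cyclic ladder of Bramson and Liggett we determine all invariant measures, with no restriction on the rates along the lanes.
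\end{abstract}

\section{Introduction}

In the simple exclusion process (SEP), particles perform random walks on a countable set, and a jump to an occupied site is cancelled. Listing the invariant measures is a classical problem, which for asymmetric walks has been solved in few cases. On $\Z$, for an irreducible finite range kernel with positive mean, the extremal invariant measures are the Bernoulli measures and the translates of one \emph{blocking} measure, under which the far left is empty and the far right is full (\cite{lig76,blm,bm}). No such list is known on $\Z^2$. Bramson and Liggett \cite{bl} proposed the \emph{ladder}, in which one direction is cyclic, as an intermediate case. They asked whether all its non-homogeneous extremal invariant measures connect the empty state to the full one.

Amir, Bahadoran, Busani and Saada \cite{abbs} studied the ladder, and the two-lane model with arbitrary nearest neighbour rates. They showed that an extremal invariant measure is either a Bernoulli measure or a \emph{shock measure}, which interpolates between two Bernoulli measures whose densities differ by an integer. They also bounded the number of shock measures. Which of them actually exist was left largely open. When two lanes communicate in both directions, they excluded shocks of amplitude $1$ for symmetric lanes and in a parameter region where the flux admits no entropy shock of that amplitude. They constructed blocking measures only in reversible cases. To our knowledge these results have not been improved; the later paper \cite{abbs2} concerns hydrodynamics.

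In this paper we address both existence problems, for any number of lanes. Theorem \ref{thm:shock} excludes shock measures even when the entropy condition holds. Theorem \ref{thm:block} is a necessary and sufficient condition for the existence of blocking measures. For the two-lane model, with drifts $\gamma_0,\gamma_1$ and lane changing rates $p,q>0$, the outcome depends only on the signs of
\be\label{ab}
a:=q\gamma_0+p\gamma_1,\qquad b:=p\gamma_0+q\gamma_1 .
\ee
Besides Bernoulli measures, there are exactly two extremal invariant measures up to translations if $ab>0$, both blocking, and there are none if $ab<0$ or $a=b=0$. For the ladder we answer the question of \cite{bl} positively. The cases that we do not settle are listed in Remark \ref{rk:open}.

The reason why shocks should not be stationary is known. As Ferrari and Fontes \cite{ff} showed for one lane, a shock is displaced by the Gaussian fluctuations that flow into it, and the conjecture of \cite{abbs} was based on this. Dunlap and Sorensen \cite{ds} turned the same mechanism into a non-existence proof for V-shaped stationary solutions of the KPZ equation, using its exact structure. In our setting there are three difficulties. Particles overtake each other, so height functions are not monotone. A hypothetical shock measure may approach its limits arbitrarily slowly. Finally, the characteristic speed may vanish on one side. Our main tool (Proposition \ref{prop:barrier}) is a one-sided stability estimate for entropy shocks, with an error smaller than the Gaussian fluctuations. For blocking measures we use a bound on entropy production, whereas the single-lane construction of \cite{bm} uses the hydrodynamic limit.

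Section \ref{sec:model} contains the model and the results. Section \ref{sec:coupling} collects coupling arguments. The theorems are proved in Section \ref{sec:proofs}, which starts with the main ideas. Two intermediate results stated there are proved in Section \ref{sec:inter}.

\section{Models and results}\label{sec:model}

\subsection{The general setup}

Let $W=\{0,\ldots,n-1\}$. We call $\Z\times\{i\}$ a \emph{lane} and $\{x\}\times W$ a \emph{column}. For $\eta\in\{0,1\}^{\Z\times W}$ we write $\eta^i(x)=\eta(x,i)$, $\overline\eta(x)=\sum_i\eta^i(x)$ and $(\tau_y\eta)(x,i)=\eta(x+y,i)$, with $\tau=\tau_1$. A particle on lane $i$ attempts to jump one step to the right at rate $d_i$, one step to the left at rate $l_i$, and to lane $k$ of its column at rate $q(i,k)$. We set $\gamma_i=d_i-l_i$.

\begin{assumption}\label{ass}
We have $d_i+l_i>0$ for every $i$, and $q(.,.)$ is irreducible. Moreover one of the following holds:

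(R) there are weights $\pi_i>0$ with $\pi_iq(i,k)=\pi_kq(k,i)$ for all $i,k$;

(B) $\sum_kq(i,k)=\sum_kq(k,i)$ for all $i$, in which case we set $\pi_i=1$.
\end{assumption}

This assumption is in force throughout. We denote by $L$ the generator, by $S_t$ the semigroup, by $\mathcal I$ the set of invariant probability measures and by $\mathcal I_e$ its extremal elements. For $\lambda\in[0,\infty]$, consider the product measure with density $\rho_i=\lambda\pi_i/(1+\lambda\pi_i)$ on lane $i$. We denote it by $\nu_\rho$, where $\rho=\sum_i\rho_i\in[0,n]$. It is invariant for the horizontal and the vertical jumps separately. It is extremal: a bounded invariant density has zero Dirichlet form, so it is exchangeable in the columns, hence constant.

The current and the flux function are
\[
j(\eta)=\sum_i\Big\{d_i\eta^i(0)[1-\eta^i(1)]-l_i\eta^i(1)[1-\eta^i(0)]\Big\},\qquad
G(\rho)=\nu_\rho(j)=\sum_i\gamma_i\rho_i(1-\rho_i).
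\]
The function $G$ is analytic on $[0,n]$, with $G(0)=G(n)=0$ and $G'(0)=\sum_i\pi_i\gamma_i/\sum_i\pi_i$.

For $\rho^-\neq\rho^+$, a \emph{$(\rho^-,\rho^+)$-shock measure} is a probability measure $\mu$ with $\tau_x\mu\to\nu_{\rho^\pm}$ as $x\to\pm\infty$. Its \emph{amplitude} is $|\rho^+-\rho^-|$. A configuration is \emph{blocking} if both sums in
\[
H(\eta):=\sum_{x\le0}\overline\eta(x)-\sum_{x>0}[n-\overline\eta(x)]
\]
are finite. The countable sets $\mathcal X_k=\{H=k\}$, $k\in\Z$, are stable by the dynamics, and $\tau\mathcal X_k=\mathcal X_{k+n}$. A \emph{blocking measure} is an element of $\mathcal I$ carried by $\bigcup_k\mathcal X_k$.

\subsection{Invariant measures for multilane SEP}

For two lanes and for the ladder, the next proposition is due to \cite{abbs}, except for the strictness in \eqref{entropy}. We prove it in Section \ref{sec:coupling} under Assumption \ref{ass}.

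\begin{proposition}\label{prop:structure}
(i) If $\mu\in\mathcal I_e$ is not one of the $\nu_\rho$, then it is a shock measure with integer amplitude, and $(\tau_x\mu)_{x\in\Z}$ is stochastically monotone.

(ii) If $\mathcal I$ contains a $(\rho^-,\rho^+)$-shock measure, then
\be\label{entropy}
G(\rho^-)=G(\rho^+)=:J,\qquad(\rho^+-\rho^-)(G(\rho)-J)>0\quad\mbox{for $\rho$ strictly between $\rho^-$ and $\rho^+$.}
\ee
\end{proposition}

Our two main results are the following.

\begin{theorem}\label{thm:shock}
Assume that one of the densities $\rho^-,\rho^+$ lies in $(0,n)$ and is not a zero of $G'$. If the other one is $0$ or $n$, assume that it is not a zero of $G'$ either. Then $\mathcal I_e$ contains no $(\rho^-,\rho^+)$-shock measure.
\end{theorem}

\begin{theorem}\label{thm:block}
A blocking measure exists if and only if
\be\label{cond_block}
G>0\ \mbox{ on }(0,n)\qquad\mbox{and}\qquad G'(0)>0>G'(n).
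\ee
In this case each $\mathcal X_k$ carries exactly one invariant probability measure $\mu_k$, and $\mu_{k+n}=\tau\mu_k$. The measures $\mu_k$ are exactly the $(0,n)$-shock measures in $\mathcal I_e$.
\end{theorem}

The reflection $x\mapsto-x$ changes $G$ into $-G$. Thus if $-G$ satisfies \eqref{cond_block}, we obtain invariant measures $\check\mu_k$ that are full on the left and empty on the right.

\begin{corollary}\label{cor}
Assume that $G'(0)G'(n)\ne0$. Assume also that $G$ never takes the same value at two points of $\{0,n\}\cup\{G'=0\}$ whose distance belongs to $\{1,\ldots,n-1\}$. Then $\mathcal I_e\setminus\{\nu_\rho:\rho\in[0,n]\}$ equals $\{\mu_k:k\in\Z\}$ if $G>0$ on $(0,n)$, equals $\{\check\mu_k:k\in\Z\}$ if $G<0$ on $(0,n)$, and is empty otherwise.
\end{corollary}

\subsection{The two-lane SEP and the ladder}

The two-lane SEP is the case $n=2$, $q(0,1)=p$, $q(1,0)=q$. If $pq>0$, it satisfies (R) with $(\pi_0,\pi_1)=(q,p)$. Recall \eqref{ab}.

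\begin{theorem}\label{thm:two}
Consider the two-lane SEP with $pq>0$.

(i) The set $\mathcal I_e$ contains no shock measure of amplitude $1$.

(ii) If $a,b>0$, then $\mathcal I_e=\{\nu_\rho:\rho\in[0,2]\}\cup\{\mu_k:k\in\Z\}$. If $a,b<0$, the same holds with $\check\mu_k$.

(iii) If $ab<0$ or $a=b=0$, then $\mathcal I_e=\{\nu_\rho:\rho\in[0,2]\}$.

(iv) If exactly one of $a,b$ is zero, there is no blocking measure, in either orientation.
\end{theorem}

Condition (B) holds for the ladder, where $W$ is a torus and $q(.,.)$ is translation invariant.

\begin{theorem}\label{thm:ladder}
Assume (B). Then $\mathcal I_e\setminus\{\nu_\rho:\rho\in[0,n]\}$ equals $\{\mu_k:k\in\Z\}$ if $\sum_i\gamma_i>0$, equals $\{\check\mu_k:k\in\Z\}$ if $\sum_i\gamma_i<0$, and is empty if $\sum_i\gamma_i=0$.
\end{theorem}

\begin{remark}\label{rk:open}
Five open questions are listed after Theorem 2.3 of \cite{abbs}. The first three ask about shocks in the cases $p=q$ with $\gamma_0+\gamma_1=0$, $\gamma_0+\gamma_1\neq0$, and $p\ne q$ with $\gamma_0+\gamma_1=0$. They are answered by (i) and (iii) of Theorem \ref{thm:two}. The fifth conjectures, under a normalization that forces $b\ge0$, that there are two blocking measures up to translations when $a\ge0$ and $G\not\equiv0$. By (ii) and (iv), this is true for $a>0$ and false for $a=0$.

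We do not settle the following cases.
\begin{enumerate}
\item The fourth question of \cite{abbs}, on the shock $(3/2,1/2)$ when $q=0$ and $\gamma_0=\gamma_1$. It falls outside Assumption \ref{ass}.
\item In (iv), we do not exclude a shock measure of amplitude $2$ that is not blocking.
\item For $n\geq3$ under (R), the degenerate shocks not covered by Theorems \ref{thm:shock} and \ref{thm:block}.
\end{enumerate}
\end{remark}

\section{Proof of Proposition \ref{prop:structure}}\label{sec:coupling}

The letters $C,c$ denote positive constants that may change from line to line. Given a large integer $T$, an event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(T^{-k})$ for every $k$, uniformly in the parameters of the statement. Polynomially many such events hold simultaneously w.o.p. We use without comment the finite propagation property: there is $C_0$ such that, w.o.p., no influence travels further than $C_0t/2$ in a time $t\ge T^\eps$, and at most $T^\eps$ clocks ring near a given column in a unit of time.

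\subsection{Coupling and discrepancies}

Two processes $\eta,\xi$ are always coupled by using the same Poisson clocks. A site is a $+$ \emph{discrepancy} if $\xi>\eta$ there, and a $-$ discrepancy if $\xi<\eta$. Discrepancies are never created. They move, and two opposite ones may \emph{coalesce}, that is, disappear together.

Two invariant measures have an invariant coupling, which can be taken ordered if they are ordered (\cite[Chapter VIII]{lig}). If we condition an invariant coupling on an event that the coupled process cannot leave, it remains invariant, and a marginal in $\mathcal I_e$ is unchanged. In particular, if two elements of $\mathcal I_e$ have an invariant coupling carried by ordered pairs, they are stochastically ordered.

\begin{lemma}\label{lem:coal}
For each $\ell$ there are $c,r>0$ with the following property. If the columns $x,\ldots,x+\ell$ contain opposite discrepancies, then with probability at least $c$ a coalescence occurs within distance $r$ of $x$ during the next unit of time, after at most $r$ rings in this neighbourhood. Hence an invariant coupling with zero coalescence rate is carried by ordered pairs.
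\end{lemma}

\begin{proof}
One of the two sites can be reached from the other by a path of allowed jumps of bounded length. This path contains a subpath $z_0,\ldots,z_k$ with opposite discrepancies at its ends and none inside. If $k=1$, ring the clock $(z_0,z_1)$. Otherwise, ring $(z_0,z_1)$ if $z_1$ is empty, or ring $(z_{k-1},z_k)$ if $z_{k-1}$ is occupied. Either move shortens the subpath. If neither applies, first move an inner particle forward to $z_{k-1}$. This prescribes a bounded sequence of rings.
\end{proof}

\begin{lemma}\label{lem:flux}
Let $\mu,\mu'\in\mathcal I$ satisfy $\tau_x\mu\to\nu_{\rho^\pm}$ and $\tau_x\mu'\to\nu_{\sigma^\pm}$ as $x\to\pm\infty$. Under any invariant coupling, twice the total coalescence rate equals
\[
F(\rho^-,\sigma^-)-F(\rho^+,\sigma^+),\qquad\mbox{where }F(\rho,\sigma)=\mathrm{sgn}(\rho-\sigma)\,[G(\rho)-G(\sigma)].
\]
\end{lemma}

\begin{proof}
Let $k_x$ be the mean net rate at which discrepancies, of either sign, pass from column $x$ to column $x+1$. By stationarity, $k_{-N-1}-k_N$ is the rate at which discrepancies are destroyed in $[-N,N]$. It increases to twice the total coalescence rate, which is therefore finite. Hence any limit point of the Ces\`aro averages of the shifted coupling, towards $\pm\infty$, is invariant, shift invariant and free of coalescence. By Lemma \ref{lem:coal} it is carried by ordered pairs. By the ergodic theorem the order is that of $\rho^\pm$ and $\sigma^\pm$, and the two configurations coincide if $\rho^\pm=\sigma^\pm$. For $\eta\ge\xi$ the current of discrepancies is $j(\eta)-j(\xi)$. Thus $k_{\pm N}\to F(\rho^\pm,\sigma^\pm)$ in the Ces\`aro sense.
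\end{proof}

The same balance shows that an invariant and shift invariant coupling has no coalescence. As in \cite{lig76}, an extremal element of the set of shift invariant measures in $\mathcal I$ is then comparable with every $\nu_\rho$, so it is one of them.

\subsection{Height functions}

A \emph{height function} of $(\eta_t)$ satisfies $h_t(x)-h_t(x-1)=\overline\eta_t(x)$. The value $h_t(x)$ decreases by one when a particle jumps from column $x$ to $x+1$, and increases by one for the reverse jump. For real $x$ we set $h_t(x)=h_t(\lfloor x\rfloor)$.

Let $h,h'$ be heights of coupled processes $\eta,\xi$. Order the sites lexicographically, and extend $h'-h$ to a function on sites that increases by one at each $+$ discrepancy and decreases by one at each $-$ discrepancy. Its value at a $+$ discrepancy is called the \emph{level} of that discrepancy. Levels of $-$ discrepancies are defined by exchanging $\eta$ and $\xi$.

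The next lemma is a quantitative form of the macroscopic stability property of Bramson and Mountford \cite{bm}, whose labelling idea we use. Related approximate monotonicity statements appear in \cite{dz,abbs2}.

\begin{lemma}\label{lem:comp}
(i) The $+$ discrepancies can be labelled so that labels make bounded jumps at bounded rate, and the total variation of the level of any given label exceeds $K$ with probability at most $Ce^{-cK}$.

(ii) Let $Q=\{(x,s):0\le s\le t,\ |x-vs|\le w\}$ with $t\le T$, $w\le T^2$ and $|v|\le C$. Let $\partial Q$ be the union of its bottom and its two lateral sides. For every $\eps>0$, w.o.p.,
\[
\sup_Q\,(h'-h)\le\sup_{\partial Q}\,(h'-h)+T^\eps .
\]
\end{lemma}

\begin{proof}
(i) Label the $+$ discrepancies in increasing order, and restore this order after each move. Fix a large $r$. At a coalescence, delete a label chosen uniformly among those within distance $r$, and assign the other labels of this window in order to the remaining $+$ discrepancies.

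The level of a surviving label changes by a bounded amount at each ring, and only in two situations:
\begin{itemize}
\item[(a)] a $-$ discrepancy lies in its column or in an adjacent one;
\item[(b)] a coalescence occurs within distance $r$.
\end{itemize}
In situation (b) the label is deleted with probability at least $c$. If $r$ is large, Lemma \ref{lem:coal} shows that (a) leads to (b) within a unit of time with probability at least $c$. So the times of type (a) or (b) are covered by unit intervals whose number has a geometric tail. In each interval the level varies by at most $C$ times a Poisson variable of bounded mean. This proves (i).

(ii) By (i), w.o.p.\ no label that visits $Q$ changes level by more than $T^\eps/2$. Suppose that $(h'-h)(x,s)$ exceeds its value on the left side of $Q$ at time $s$ by more than $n$. Then some label in $Q$ has level $(h'-h)(x,s)$ at that time. Following this label backwards, we reach the bottom of $Q$ or come within bounded distance of a side. There its level is at most $\sup_{\partial Q}(h'-h)+C$.
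\end{proof}

\subsection{Proof of characterization}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
(i) We follow the scheme of \cite{blm,abbs}. Start the coupled process from $(\eta,\tau\eta)$ with $\eta\sim\mu$. The heights can be normalized so that all initial levels are bounded by $2n$. Cut $[-N,N]$ into blocks of $\ell$ columns, fix $K$ and $t$, and let $N$ be large.

A block with discrepancies of one sign only contains at most $2K+1$ of them with level in $[-K,K]$. By Lemma \ref{lem:comp}, at any time $s\le t$ the expected number of discrepancies in $[-N,N]$ with another level is at most $CNe^{-cK}$. The expected number of coalescences near $[-N,N]$ up to time $t+1$ is at most $CN$. By Lemma \ref{lem:coal}, the expected number of blocks with both signs, averaged over $s\le t$, is thus at most $C_\ell N/t$.

Choose $K$, then $\ell$, then $t$ large. Since discrepancies are not created, for any $\delta>0$ we find $t$ such that the expected number of discrepancies in $[-N,N]$ at time $t$ is at most $\delta N$ for all large $N$. The expected number of coalescences in a fixed window during $[t,T]$ is then at most $C\delta T$ for large $T$. So a limit point of the time averages is an invariant coupling of $\mu$ and $\tau\mu$ without coalescence, and these two measures are ordered.

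If $\mu=\tau\mu$, then $\mu$ is some $\nu_\rho$. Otherwise, suppose for instance $\mu\le\tau\mu$. The monotone limit $\mu_+$ of $\tau_x\mu$ as $x\to+\infty$ is invariant and shift invariant, so $\mu_+=\int\nu_\rho\,\gamma(d\rho)$. Take an ordered invariant coupling of $\mu$ and $\mu_+$. Let $\rho>\min\mathrm{supp}\,\gamma$, and condition on the density of the second configuration being at most $\rho$. This density is conserved, so we get $\mu\le\nu_\rho$, hence $\mu_+\le\nu_\rho$. Therefore $\gamma$ is a Dirac mass $\delta_{\rho^+}$. The same argument applies at $-\infty$.

In an ordered invariant coupling of $\mu$ and $\tau\mu$, the number of discrepancies is conserved. Its mean is $\rho^+-\rho^-$ by telescoping. Conditioning on its value does not change the marginals, so $\rho^+-\rho^-$ is a positive integer.

(ii) By stationarity, $\mu(\tau_xj)$ does not depend on $x$. Hence it equals $G(\rho^-)=G(\rho^+)=J$. For $\rho$ strictly between $\rho^-$ and $\rho^+$, apply Lemma \ref{lem:flux} to $\mu$ and $\nu_\rho$. The total coalescence rate is $\mathrm{sgn}(\rho^+-\rho^-)(G(\rho)-J)$. If it were zero, the coupling would be carried by ordered pairs. This is impossible, because the densities are in opposite orders at $-\infty$ and $+\infty$.
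\end{proof}

\section{Proofs of Theorems \ref{thm:shock}--\ref{thm:ladder}}\label{sec:proofs}

\subsection{Main ideas}

\textbf{Step one: an upper bound for V-shaped heights.} The height of an increasing shock measure lies below the maximum of two random walks with slopes $\rho^-$ and $\rho^+$. This uses only stochastic domination, and no rate of convergence at infinity. We show that the bound persists up to time $T$, with error $o(\sqrt T)$, when each walk is transported at its characteristic speed. The result is the following proposition, proved in Subsection \ref{sub:barrier}.

\begin{proposition}\label{prop:barrier}
Let $0\le\rho^-<\rho^+<n$ satisfy \eqref{entropy}, with $G'(0)>0$ if $\rho^-=0$. Put $v^\pm=G'(\rho^\pm)$. There are $\alpha>0$ and $\eps\in(0,1/8)$ with the following property. Let $B^\pm:\R\to\R$ vanish at $0$ and satisfy
\be\label{holder}
|B^\pm(x)-B^\pm(y)|\le T^\eps(1+|x-y|)^{1/2},
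\ee
with $B^-\equiv0$ if $\rho^-=0$. If $h_0(x)\le\max_\pm\{\rho^\pm x+B^\pm(x)\}$ for $|x|\le T^2$, then w.o.p.
\[
h_T(x)\le\max_\pm\big\{\rho^\pm x-JT+B^\pm(x-v^\pm T)\big\}+T^{1/2-\alpha/3}\qquad\mbox{for }|x|\le T.
\]
\end{proposition}

\textbf{Step two: stationarity forces equality.} The mean current of a stationary shock is exactly $J$. Together with step one, this forces the height at the origin to follow \emph{both} transported walks. The fluctuations of the two walks are incompatible, which proves Theorem \ref{thm:shock}.

\textbf{Step three: few defects in a closed box.} In a closed box the stationary current vanishes and the entropy production is bounded. Under \eqref{cond_block}, a block that is neither empty nor full carries a positive current in local equilibrium. So the number of such blocks is bounded, and we can extract a blocking measure.

Steps one and three use two facts about a block $B=\{0,\ldots,\ell-1\}\times W$, $\ell\ge2$. Let $N_B$ be its number of particles, and let $\nu_{\ell,k}$ be the law of the block under $\nu_\rho$ given $N_B=k$. This law does not depend on $\rho$. Let $D_B(f)$ be one half of the sum, over the jumps inside $B$, of the $\nu_\rho$-expectation of the rate times the squared increment of $f$.

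\begin{lemma}\label{lem:can}
(i) Let $\bar f$ be the conditional expectation of $f$ given $N_B$ and the configuration outside $B$. Then $\nu_\rho[(f-\bar f)^2]\le C\ell^2D_B(f)$.

(ii) Let $I\subset(0,n)$ be compact, $\rho\in I$, and $V=j-G(\rho)-G'(\rho)(\overline\eta(0)-\rho)$. With $\delta=|k/\ell-\rho|+\ell^{-1/2}$, we have $|\nu_{\ell,k}(V)|\le C_I\big(|G''(\rho)|\delta^2+\delta^3\big)$.
\end{lemma}

The proof is in Subsection \ref{sub:eq}.

\subsection{Proof of Theorem \ref{thm:shock}}

Suppose that $\mu\in\mathcal I_e$ is a $(\rho^-,\rho^+)$-shock measure. By reflection we may assume $\rho^-<\rho^+$. Reflection combined with the exchange of particles and holes preserves Assumption \ref{ass}. It replaces $G$ by $G(n-\cdot)$ and the shock by $(n-\rho^+,n-\rho^-)$. So we may also assume $0<\rho^+<n$ and $v^+\neq0$. By \eqref{entropy}, $v^+<0\le v^-$, and the hypotheses of Proposition \ref{prop:barrier} on the densities hold.

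\medskip\noindent\emph{A shift invariant envelope.} Fix an ordered coupling of $\mu$ and $\tau\mu$. Let $(\eta^{(k)})_{k\in\Z}$ be the Markov chain in which $(\eta^{(k)},\eta^{(k+1)})$ is distributed as the image of this coupling by $\tau_k$. The sequence is nondecreasing, and $(\tau\eta^{(k)})_k$ has the law of $(\eta^{(k+1)})_k$. Its limits $\eta^\pm$ as $k\to\pm\infty$ have laws $\nu_{\rho^\pm}$, and the law of the pair $(\eta^-,\eta^+)$ is shift invariant.

Start the process from $\eta^{(0)}\sim\mu$, with $h_0(0)=0$. Let $\rho^\pm x+B^\pm(x)$ be the height of $\eta^\pm$ that vanishes at $0$. Since $\eta^-\le\eta^{(0)}\le\eta^+$, we have $h_0(x)\le\max_\pm\{\rho^\pm x+B^\pm(x)\}$. By Hoeffding's inequality, \eqref{holder} holds w.o.p.\ on $[-T^2,T^2]$, and we may extend $B^\pm$ by constants outside this interval.

\medskip\noindent\emph{The height follows both walks.} Put $X=h_T(0)+JT$ and $Z^\pm=B^\pm(-v^\pm T)$. These variables are centered, and $\E(Z^\pm)^2\le CT$. Fix $K$ and let $x=\lfloor K\sqrt T\rfloor$. By \eqref{holder}, $B^\pm(x-v^\pm T)=Z^\pm+o(\sqrt T)$. The configuration at time $T$ has law $\mu$, so
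\[
\E|h_T(x)-h_T(0)-\rho^+x|=o(\sqrt T).
\]
Proposition \ref{prop:barrier} at the point $x$ therefore gives
\[
\E(X-Z^+)^+\le\E\big(Z^--Z^+-(\rho^+-\rho^-)x\big)^++o(\sqrt T)\le C\sqrt T/K+o(\sqrt T).
\]
The exceptional events are negligible because $\E X^2\le CT^2$. Since $K$ is arbitrary and $X-Z^+$ is centered, $\E|X-Z^+|=o(\sqrt T)$. The point $-x$ gives the same for $Z^-$. Hence
\be\label{mirror}
\E\big|B^+(|v^+|T)-B^-(-v^-T)\big|=o(\sqrt T).
\ee

\medskip\noindent\emph{Contradiction.} If $v^-=0$ or $\rho^-=0$, then \eqref{mirror} contradicts the central limit theorem for $B^+$. Otherwise, consider the increment of $B^+$ over $[|v^+|T,2|v^+|T]$. By \eqref{mirror} at times $T$ and $2T$, it equals minus the increment of $B^-$ over $[-2v^-T,-v^-T]$, up to $o(\sqrt T)$ in $L^1$. By \eqref{mirror} and the shift invariance of $(\eta^-,\eta^+)$, it also equals minus the increment of $B^-$ over $[(|v^+|-v^-)T,|v^+|T]$, with the same precision. These two intervals are disjoint. The two increments of $B^-$ are thus independent and of order $\sqrt T$, a contradiction. \qed

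\subsection{Proof of Theorem \ref{thm:block}}

\emph{Necessity.} A blocking measure $\mu$ is a $(0,n)$-shock measure, so $G>0$ on $(0,n)$ by \eqref{entropy}. Suppose that $G'(0)=0$. A single particle then has zero mean velocity and satisfies a non-degenerate central limit theorem. So it lies to the left of $-\sqrt t$ at time $t$ with probability bounded below. By attractiveness, the stationary process dominates a single particle started from any of its occupied sites. The $\mu$-probability of having a particle to the left of $-\sqrt t$ is therefore bounded below, which is absurd. The same argument for holes gives $G'(n)\neq0$.

\medskip
We now assume \eqref{cond_block}.

\medskip\noindent\emph{Step one: canonical currents are positive.} We claim that for $\ell$ large,
\be\label{poscur}
\nu_{\ell,k}(j)>0\qquad\mbox{for all }0<k<n\ell .
\ee
Let $\sigma=k/\ell$. For $\sigma$ in a compact subset of $(0,n)$, Lemma \ref{lem:can} with $\rho=\sigma$ gives $\nu_{\ell,k}(j)=G(\sigma)+O(1/\ell)$. For small $\sigma$, exchangeability within each lane gives $\nu_{\ell,k}[\eta^i(0)\eta^{i'}(1)]\le2\sigma^2$ for all lanes $i,i'$. Exchanging two sites gives
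\[
\pi_{i'}\,\nu_{\ell,k}[\eta^i(0)(1-\eta^{i'}(1))]=\pi_i\,\nu_{\ell,k}[\eta^{i'}(1)(1-\eta^i(0))].
\]
Hence $\nu_{\ell,k}[\eta^i(0)]=\sigma\pi_i/\sum_{i'}\pi_{i'}+O(\sigma^2)$, and $\nu_{\ell,k}(j)=G'(0)\sigma+O(\sigma^2)$, uniformly in $\ell$. The case of $\sigma$ close to $n$ is symmetric. This proves \eqref{poscur}, and we fix such an $\ell$.

\medskip\noindent\emph{Step two: the closed box.} Keep only the columns $-N,\ldots,N-1$ and the jumps between their sites. Let $L_N$ be the generator, and $\beta_N$ a stationary law with $nN$ particles. Write $\beta_N=f^2\nu$, with $f\ge0$ and $\nu=\nu_{n/2}$ restricted to the box. Let $D$ be the Dirichlet form of the box.

For positive $u$ we have $\beta_N(L_Nu/u)\ge\beta_N(L_N\log u)=0$. Letting $u$ decrease to $f$, we get
\[
0\le\nu(fL_Nf)=\tfrac12\nu(L_Nf^2)-D(f).
\]
The adjoint of $L_N$ in $L^2(\nu)$ maps $1$ to the bounded function $\sum_i\gamma_i[\eta^i(N-1)-\eta^i(-N)]$. Hence $D(f)\le C$.

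Let $B$ be any block of $\ell$ columns in the box, $E_B=\{0<N_B<n\ell\}$, and $j_B$ the current across its first bond. Stationarity in a closed box gives $\beta_N(j_B)=0$. The function $U=\nu_{\ell,N_B}(j)-j_B$ vanishes outside $E_B$, and its conditional mean $\bar U$ is zero. By \eqref{poscur} and Lemma \ref{lem:can}(i),
\[
c\,\beta_N(E_B)\le\nu(Uf^2)=\nu[U(f-\bar f)(f+\bar f)]\le C\sqrt{D_B(f)\,\beta_N(E_B)} .
\]
Thus $\beta_N(E_B)\le CD_B(f)$.

Call $x$ a \emph{defect} if the columns $x$ and $x+1$ are neither both empty nor both full, and let $\mathcal D$ be the set of defects. Extend configurations by empty columns outside the box. Summing over $B$, we obtain
\be\label{defects}
\beta_N(|\mathcal D|)\le C_1,\qquad\mbox{uniformly in }N.
\ee

\medskip\noindent\emph{Step three: extraction of a blocking measure.} Let
\[
M_N=\sum_{|x|<N}(1-|x|/N)\,\tau_x\beta_N .
\]
Define $M_N'$ in the same way from the restriction of $\beta_N$ to $\{|\mathcal D|\le2C_1\}$, which has mass at least $1/2$. By \eqref{defects}, $M_N(x\in\mathcal D)\le C_1$ for all $x$. Along a subsequence, $M_N$ and $M_N'$ converge weakly on each of the open and closed sets $\{x\in\mathcal D\}$. The limits are shift invariant $\sigma$-finite measures $M\ge M'$ on $\{\mathcal D\ne\emptyset\}$, and $M'$ is carried by $\{|\mathcal D|\le2C_1\}$.

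Let $g\ge0$ be a local function that vanishes on the empty and on the full configuration. Then $M_N(S_tg)-M_N(g)\to0$. Indeed, the terms with $|x|>N-N^{1/3}$ have total weight $O(N^{-1/3})$, and the other terms do not feel the boundary. Since $S_tg$ is continuous and nonnegative, we get $MS_t\le M$ on $\{\mathcal D\neq\emptyset\}$.

A configuration of the box with $nN$ particles and at most $2C_1$ defects contains a full interval and an empty interval, both of length at least $cN$. Fix $R$. For large $N$, the sum of $\overline\eta(x+R)-\overline\eta(x)$ between the centres of these intervals is $\pm nR$, and the weights $1-|x|/N$ are bounded below there. By shift invariance,
\[
cR\le M'\big(|\overline\eta(R)-\overline\eta(0)|\big)=\int_{\{0\in\mathcal D\}}\frac1{|\mathcal D|}\sum_x|\overline\eta(x+R)-\overline\eta(x)|\,dM' ,
\]
with $c$ independent of $R$. The last integrand is at most $nR$. It stays bounded as $R\to\infty$ if $\eta$ is empty at both ends or full at both ends. By dominated convergence, $M'$, and hence $M$, charges either some $\mathcal X_k$ or the reflection of some $\mathcal X_k$.

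These sets have finite mass, since
\[
M(\mathcal X_k)\le\sum_xM(\mathcal X_k,\,x\in\mathcal D)=\sum_xM(\mathcal X_{k+nx},\,0\in\mathcal D)\le C_1 .
\]
They are stable by the dynamics and $MS_t\le M$, so the restriction of $M$ to one of them is invariant. The reflected case would give an invariant $(n,0)$-shock measure, which \eqref{entropy} forbids. We have found a blocking measure $\mu^*$.

\medskip\noindent\emph{Step four: the whole family.} Let $\eta$ be an atom of $\mu^*$, and let $\xi$ be any blocking configuration. For large $x$ we have $\tau_{-x}\eta\le\xi\le\tau_x\eta$. The laws of the processes started from $\tau_{\pm x}\eta$ are bounded by $\tau_{\pm x}\mu^*/\mu^*(\eta)$. So they are tight in the countable set of blocking configurations. By attractiveness the same holds for the process started from $\xi$. Its time averages yield an invariant measure on $\mathcal X_{H(\xi)}$.

By Lemmas \ref{lem:flux} and \ref{lem:coal}, an invariant coupling of two invariant $(0,n)$-shock measures is carried by ordered pairs. Two ordered elements of $\mathcal X_k$ are equal. So $\mu_k$ is unique, hence extremal, and $\mu_{k+n}=\tau\mu_k$. Finally, a $(0,n)$-shock measure $\mu\in\mathcal I_e$ is comparable with every $\mu_k$. As $k\to+\infty$, resp.\ $-\infty$, $\mu_k$ tends to the full, resp.\ empty, configuration. So $\mu_{-k}\le\mu\le\mu_k$ for large $k$. Thus $\mu$ is a blocking measure, and by extremality it is some $\mu_k$. \qed

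\subsection{Proofs of Corollary \ref{cor} and Theorems \ref{thm:two}, \ref{thm:ladder}}

\begin{proof}[Proof of Corollary \ref{cor}]
We use Proposition \ref{prop:structure}. A shock of amplitude less than $n$ has the same flux at both ends. So one end lies outside $\{0,n\}\cup\{G'=0\}$, and Theorem \ref{thm:shock} excludes it. A shock of amplitude $n$ requires $G$ to have a constant strict sign on $(0,n)$. Then Theorem \ref{thm:block} or its reflection applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ladder}]
Here $G(\rho)=(\sum_i\gamma_i)\frac\rho n(1-\frac\rho n)$. If $\sum_i\gamma_i\ne0$, Corollary \ref{cor} applies. Otherwise $G\equiv0$, and no shock satisfies \eqref{entropy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
In terms of $\lambda$,
\[
G=\frac{\gamma_0q\lambda}{(1+q\lambda)^2}+\frac{\gamma_1p\lambda}{(1+p\lambda)^2},\qquad G'(0)=\frac a{p+q},\qquad G'(2)=-\frac b{p+q}.
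\]
The sign of $G$ is that of $\gamma_0qs^2+\gamma_1p$, where $s=(1+p\lambda)/(1+q\lambda)$. As $\lambda$ goes from $0$ to $\infty$, this expression moves monotonically from $a$ to $pb/q$. So $G$ changes sign if $ab<0$, vanishes identically if $a=b=0$, and has a constant strict sign on $(0,2)$ otherwise. Given (i), statements (ii)--(iv) now follow from Proposition \ref{prop:structure} and Theorem \ref{thm:block}.

To prove (i), we may assume $G\not\equiv0$, by \eqref{entropy}. Set $y=\rho-1$, $z=\rho_1-\rho_0$ and $e=(p-q)/(p+q)$. The relation $p\rho_0(1-\rho_1)=q\rho_1(1-\rho_0)$ and the flux become
\be\label{conic}
e(1+z^2-y^2)=2z,\qquad G=\frac{\gamma_0+\gamma_1}4(1-y^2-z^2)+\frac{\gamma_0-\gamma_1}2\,yz .
\ee
Here $z$ is an even function of $y$, which does not vanish for $|y|<1$ unless $p=q$. Consider two densities at distance $1$ with the same flux $J$. We check that Theorem \ref{thm:shock} applies.

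\emph{First case: one of them is $0$ or $2$.} The other one is $1$, and $G(1)=0$ gives $\gamma_0+\gamma_1=0$. Since $G\not\equiv0$, we have $\gamma_0\ne0$ and $p\ne q$. Then $G'(1)=\gamma_0z\ne0$ and $a=-b\ne0$, as required.

\emph{Second case: both lie in $(0,2)$.} We must show that they are not both zeros of $G'$. If they were, the nonzero polynomial $(G-J)(1+p\lambda)^2(1+q\lambda)^2$, of degree at most $4$, would have two double roots $\lambda_\pm$. Its leading and constant coefficients would be $-Jp^2q^2$ and $-J$, so $pq\lambda_-\lambda_+=1$. The map $\lambda\mapsto1/(pq\lambda)$ sends $\rho$ to $2-\rho$. The two densities would therefore be $1/2$ and $3/2$.

By \eqref{conic}, $G(1/2)=G(3/2)$ forces $(\gamma_0-\gamma_1)z\equiv0$, and then $\gamma_0+\gamma_1\ne0$. Differentiating \eqref{conic} in this case gives
\[
G'=-\frac{(\gamma_0+\gamma_1)\,y\,(1-2ez)}{2(1-ez)} .
\]
A zero at $y=1/2$ requires $ez=1/2$. By \eqref{conic} this means $e^2=1$, which contradicts $pq>0$.
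\end{proof}

\section{Proofs of intermediate results}\label{sec:inter}

\subsection{Equilibrium estimates}\label{sub:eq}

\begin{proof}[Proof of Lemma \ref{lem:can}]
(i) We use Caputo's inequality \cite[Theorem 3.2]{cap}. Consider independent Bernoulli variables on a finite set $B$, with parameters in $[c,1-c]$, conditioned on their sum. Then the variance of $f$ is at most
\[
\frac{C}{|B|}\sum_{z,z'\in B}\E\big[(f(\eta^{z,z'})-f(\eta))^2\big],
\]
where $\eta^{z,z'}$ is obtained by exchanging two sites and $C$ depends only on $c$. Each exchange is a product of $O(\ell)$ adjacent exchanges along a lane, which preserve $\nu_{\ell,k}$, and of $O(1)$ vertical exchanges, which have bounded densities. The Cauchy--Schwarz inequality and summation over $z,z'$ give (i).

(ii) Let $\sigma=k/\ell$. The bound is trivial unless $\sigma$ is close to $\rho$. Let $\lambda$ be the parameter of $\nu_\sigma$, and let $\widehat V(\lambda)=\nu_\sigma(V)$, a rational function of $\lambda$. For small $|\omega|$,
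\[
\nu_\sigma\big(Ve^{\mathrm i\omega N_B}\big)=\widehat V(\lambda e^{\mathrm i\omega})\,\nu_\sigma\big(e^{\mathrm i\omega N_B}\big).
\]
As a function of the density, $\widehat V$ is $G$ minus its tangent at $\rho$. So $|\widehat V(\lambda e^{\mathrm i\omega})|\le C(|G''(\rho)|u^2+u^3)$, where $u=|\sigma-\rho|+|\omega|$. For all $|\omega|\le\pi$, both expectations in the display are bounded by $Ce^{-c\ell\omega^2}$. The local limit theorem gives $\nu_\sigma(N_B=k)\ge c\ell^{-1/2}$. Fourier inversion yields (ii).
\end{proof}

The next lemma shows that equilibrium fluctuations are transported along characteristics. Its proof uses the multiscale scheme of Gon\c calves and Jara \cite{gj}. The resulting exponent $3/8$ corresponds to the resolvent bound on the diffusivity in \cite{lqsy}.

\begin{lemma}\label{lem:eq}
Start the process from $\nu_\rho$ with $h_0(0)=0$, and put $\hat h_s(x)=h_s(x)-\rho x+G(\rho)s$, $v=G'(\rho)$ and $g=|G''(\rho)|$. Let $\eps>0$ and $1\le t\le T$. The following hold w.o.p., for all $s\le t$.

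(i) If $\rho$ lies in a fixed compact $I\subset(0,n)$, then for $|x|\le T$,
\[
|\hat h_s(x+vs)-\hat h_0(x)|\le T^\eps\big(gt^{3/4}+t^{1/2}\big)^{1/2}.
\]

(ii) For any $\rho\in[0,n]$ and $|x|\le Ct$, we have $|\hat h_s(x)|\le T^\eps(1+\sqrt{\rho t})$.
\end{lemma}

\begin{proof}
It suffices to treat a fixed $(x,s)$, and to obtain $T^{C\eps}$ in place of $T^\eps$. By finite propagation we may work on a circle of length $T^3$. By stationarity, a bound that holds w.o.p.\ at a fixed time fails only on a set of times of superpolynomially small measure. So such bounds may be integrated in time.

(i) Let $w=gt^{3/4}+t^{1/2}$ and $\psi(z)=w^{-1}(1-|z|/w)^+$. Put
\[
\psi_s(y)=\int_y^{y+1}\psi(z-x-vs)\,dz,\qquad Y_s=\sum_y\psi_s(y)\hat h_s(y).
\]
By Hoeffding's inequality, $|Y_s-\hat h_s(x+vs)|\le T^\eps\sqrt w$ w.o.p. Let $V$ be as in Lemma \ref{lem:can}. A summation by parts shows that $Y_s-Y_0$ is the sum of three terms:
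\begin{itemize}
\item a martingale with jumps at most $C/w$ and predictable quadratic variation at most $Ct/w$;
\item the time integral of $v\sum_y[\psi(y-x-vr)-\psi_r(y)](\overline\eta_r(y)-\rho)$, whose coefficients are $O(w^{-2})$;
\item $-\mathcal A(V)$, where $\mathcal A(U):=\int_0^s\sum_y\psi_r(y)\,\tau_yU(\eta_r)\,dr$.
\end{itemize}
W.o.p.\ the first is $O(T^\eps\sqrt{t/w}+T^\eps)$ and the second is $O(T^\eps tw^{-3/2})$. Both are $O(T^\eps\sqrt w)$, since $w\ge\sqrt t$.

To bound $\mathcal A(V)$, let $N_k$ be the number of particles in the first $\ell_k=2^k$ columns, for $1\le k\le K$, where $\sqrt t\le\ell_K\le2\sqrt t$. Let $V_k=\nu_\rho(V\,|\,N_k)$ and
\[
\widetilde V_k=V_k\,{\bf1}\{|N_k/\ell_k-\rho|\le T^\eps\ell_k^{-1/2}\},\qquad \widetilde V_0=V,\quad \ell_0=1 .
\]
Put $U_k=\widetilde V_k-\nu_\rho(\widetilde V_k\,|\,N_{k+1})$ for $k<K$, and $U_K=\widetilde V_K-\nu_\rho(\widetilde V_K)$. The truncations have superpolynomially small probability, and $\nu_\rho(V)=0$. So $V-\sum_{k=0}^KU_k$ has superpolynomially small $L^1$ norm and can be ignored. By Lemma \ref{lem:can}(ii),
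\[
\|U_k\|_\infty\le a_k:=CT^{3\eps}\big(g\ell_k^{-1}+\ell_k^{-3/2}\big).
\]

Let $k<K$, and let $B$ be the block of the first $\ell_{k+1}$ columns. For $\nu_\rho(f^2)=1$, Lemma \ref{lem:can}(i) gives
\[
|\nu_\rho(U_kf^2)|=|\nu_\rho[U_k(f-\bar f)(f+\bar f)]|\le Ca_k\ell_k\sqrt{D_B(f)} .
\]
The total Dirichlet form $D$ satisfies $\sum_yD_{y+B}\le2\ell_kD$, and $\sum_y\psi_r(y)^2\le C/w$. We apply the Feynman--Kac bound (\cite[Appendix 1, Section 7]{kl}), which requires only the invariance of $\nu_\rho$. For every real $\zeta$,
\[
\log\E\,e^{\zeta\mathcal A(U_k)}\le\int_0^s\sup_{\nu_\rho(f^2)=1}\Big\{\zeta\sum_y\psi_r(y)\,\nu_\rho(f^2\tau_yU_k)-D(f)\Big\}dr\le C\zeta^2\,\frac{t\,a_k^2\ell_k^3}{w}.
\]
For $k=K$, split the sum over $y$ into $\ell_K$ sums of independent centered variables. Jensen's inequality in time and Hoeffding's lemma give
\[
\log\E\,e^{\zeta\mathcal A(U_K)}\le C\zeta^2\,t^2a_K^2\ell_K/w .
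\]
Both bounds are at most $C\zeta^2T^{6\eps}(g^2t^{3/2}+t)/w\le C\zeta^2T^{6\eps}w$. There are $O(\log T)$ values of $k$, so $|\mathcal A(V)|\le T^{4\eps}\sqrt w$ w.o.p.

(ii) Repeat the decomposition with $v=0$, $w=t$ and $V=j-G(\rho)$. The martingale is $O(T^\eps)$. The variables $\overline\eta(y)-\rho$ and $\tau_yV$ are bounded, centered and $1$-dependent, with variance at most $C\rho$. By Bernstein's inequality, w.o.p.\ $|\sum_y\psi_r(y)\tau_yV|\le T^\eps(\sqrt{\rho/t}+1/t)$. Similarly, the spatial increments of $\hat h$ over distances $O(t)$ are at most $T^\eps(1+\sqrt{\rho t})$. Integrating the first bound in time gives (ii).
\end{proof}

\subsection{Local comparison with linear solutions}

Let $\Lambda(x,s)=\rho x-G(\rho)s+\mathrm{const}$, and keep the notation $v,g$ of Lemma \ref{lem:eq}.

\begin{lemma}\label{lem:local}
Let $\eps>0$, $T^\eps\le t\le T$ and $t'\le t$. For an arbitrary initial configuration, the following implications hold w.o.p.

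(i) Let $\rho\in I$ and $T^\eps(gt^{3/4}+t^{1/2})\le w\le T$. Suppose that $h_0\le\Lambda(\cdot,0)$ on $[-w,w]$, and that $h_s(vs\pm w)\le\Lambda(vs\pm w,s)+4\sqrt w$ for $s\le t'$. Then $h_{t'}(vt')\le\Lambda(vt',t')+\sqrt w$.

(ii) Let $\rho\in[0,n]$, and suppose that $h_0\le\Lambda(\cdot,0)$ on $[-C_0t,C_0t]$. Then
\[
h_{t'}(vt')\le\Lambda(vt',t')+T^\eps(1+\sqrt{\rho t}).
\]
\end{lemma}

\begin{proof}
Couple the process with an equilibrium process of density $\rho$, whose height is $\Lambda+\hat h$.

(i) Condition the initial configuration of the equilibrium process on the event
\[
\hat h_0\ge-\sqrt w/4\ \mbox{ on }[-w,w],\qquad\hat h_0(\pm w)\ge5\sqrt w .
\]
By Donsker's theorem this event has probability bounded below, uniformly in $\rho\in I$. So Lemma \ref{lem:eq}(i) still holds w.o.p., and its error is $o(\sqrt w)$ if we apply it with exponent $\eps/4$. Thus $h\le\Lambda+\hat h+\sqrt w/4$ on the bottom and sides of $Q=\{|x-vs|\le w,\ s\le t'\}$, while $\hat h_{t'}(vt')=o(\sqrt w)$. Lemma \ref{lem:comp}(ii) concludes the proof.

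(ii) We may take $C_0>2\max|G'|$. By finite propagation we may assume that the two initial configurations agree outside $[-C_0t,C_0t]$. The difference of the heights is then constant outside this interval, and w.o.p.\ it does not change at $\pm T^2$ before time $t$. Apply Lemma \ref{lem:comp}(ii) on $[-T^2,T^2]$, and then Lemma \ref{lem:eq}(ii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:barrier}}\label{sub:barrier}

We construct a strict supersolution $\varphi$ of $\partial_s\varphi+G(\partial_x\varphi)=0$, and show that the height cannot touch it. This is in the spirit of the perturbed test function method \cite{evans}, with equilibrium heights as correctors. Let $m_\pm\ge1$ be the order of the zero of $G-J$ at $\rho^\pm$. We take $\alpha>0$ small in terms of $m_\pm$, and $\eps=\alpha/10$.

\medskip\noindent\emph{Step one: scales.} For $\theta\in[0,1]$, let $m=m_-$ if $\theta\le1/2$ and $m=m_+$ otherwise. Let
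\[
u_0=\min(\theta,1-\theta),\qquad u=\max\big(u_0,\,T^{-(1/2+\alpha)/m}\big),
\]
and define the following functions of $\theta$:
\[
A=T^\alpha u^{-(4m+7)/12},\quad w=A^2,\quad t=T^{\alpha/2}Au^{-m},\quad\kappa=T^{-4\alpha}u^{m+23/12},\quad\Delta=w+u^{m-1}t .
\]
Put also $\delta=T^{-1/2+\alpha+\eps}$ and $\kappa_0=T^{-3/2+3\alpha+\eps}$. A comparison of exponents gives, uniformly in $\theta$,
\begin{gather}
T^\alpha\le A\le T^{11/24+O(\alpha)},\qquad t\le T^{23/24+O(\alpha)},\qquad\delta=o(u^{m-1}),\label{s1}\\
u^{(m-2)^+}t^{3/4}+t^{1/2}\le2T^{-\alpha/2}w,\label{s2}\\
\kappa\Delta^2\le4T^{-\alpha}A,\qquad\kappa\Delta=o(u),\qquad\kappa_0(w+t)^2=o(A).\label{s3}
\end{gather}
For \eqref{s2}, the exponent of $1/u$ in $w$ is $(4m+7)/6$. In the first term on the left it is $23/16$ if $m=1$ and $39/16$ if $m\ge2$, and in the second it is $(16m+7)/24$. For \eqref{s3}, note that
\[
\kappa w^2/A=T^{-\alpha}u^{1/6},\qquad\kappa(u^{m-1}t)^2/A=T^{-2\alpha}u^{2(m-1)/3},\qquad\Delta\ge A/u,
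\]
and that $(w+t)^2/A\le T^{35/24+O(\alpha)}$.

\medskip\noindent\emph{Step two: the barrier.} Let $b^\pm$ be the convolution of $B^\pm$ with a smooth probability kernel of width $T^{1-2\alpha}$. By \eqref{holder},
\[
|b^\pm-B^\pm|\le CT^{1/2-\alpha+\eps},\qquad|(b^\pm)'|\le C\delta,\qquad|(b^\pm)''|\le C\kappa_0 .
\]
Set $\varphi^\pm(x,s)=\rho^\pm x-Js+b^\pm(x-v^\pm s)$. Then $\partial_s\varphi^\pm+G(\partial_x\varphi^\pm)=O(\delta^2)$.

Let $\Phi$ solve $\Phi''=-1/\kappa$ on $[0,1]$, with $\Phi(0)=\Phi(1)=0$. Then
\[
0\le\Phi\le\int_0^1\frac{u_0}{\kappa}\,d\theta\le C\max_\pm T^{1/2-1/(24m_\pm)+O(\alpha)} .
\]
With $S=T^{1/2-\alpha/2}$, define
\[
\varphi^\theta=\theta\varphi^++(1-\theta)\varphi^-+\Phi(\theta)+T^{-1/2-\alpha}s+S,\qquad\varphi=\max_{\theta\in[0,1]}\varphi^\theta .
\]
For $s\le T$ we have $S\le\varphi-\max_\pm\varphi^\pm\le2S$. So it suffices to prove that w.o.p.\ $h\le\varphi$ up to time $T$. Initially, $h_0\le\varphi(\cdot,0)-S/2$ on $[-T^2,T^2]$.

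By finite propagation we may make the initial configuration full to the left of $-C_0T$ and empty to the right of $C_0T$. The initial inequality then holds everywhere, because $0\le\partial_x\varphi\le n$. W.o.p.\ nothing moves outside $[-2C_0T,2C_0T]$ up to time $T$. Since $0<\rho^+<n$, there is a constant $C_2$ such that $h\le\varphi$ holds automatically for $|x|\ge C_2T$.

\medskip\noindent\emph{Step three: no contact at a given point.} Fix integers $|x_*|\le C_2T$ and $1\le s_*\le T$. We claim that w.o.p.
\be\label{claim}
h\le\varphi\ \mbox{ up to time }s_*\quad\Longrightarrow\quad h_{s_*}(x_*)\le\varphi(x_*,s_*)-T^\alpha .
\ee
Let $\theta$ be the maximizer at $(x_*,s_*)$, and use the scales attached to this $\theta$. Let $p^\pm=\partial_x\varphi^\pm(x_*,s_*)=\rho^\pm+O(\delta)$ and $\rho=\theta p^++(1-\theta)p^-$. These quantities are deterministic. By the definition of $m$ and \eqref{s1},
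\[
|v|=|G'(\rho)|\le Cu^{m-1},\qquad g=|G''(\rho)|\le Cu^{(m-2)^+}.
\]

The function $\Gamma=G(\theta p^++(1-\theta)p^-)-\theta G(p^+)-(1-\theta)G(p^-)$ is smooth and vanishes for $\theta\in\{0,1\}$. So its derivatives in $p^\pm$ are $O(u_0)$. At $p^\pm=\rho^\pm$ it is at least $cu_0^m$, by \eqref{entropy}. Hence, at the point $(x_*,s_*)$,
\be\label{gain}
\partial_s\varphi^\theta+G(\rho)\ge cu_0^m-Cu_0\delta-C\delta^2+T^{-1/2-\alpha}\ge c'u^m .
\ee

We call \emph{dilute} the case where $\rho^-=0$ and $\theta\le1/2$. Then $m=1$ and $\rho\le Cu$. In all other cases $\rho$ lies in a fixed compact subset of $(0,n)$. Let
\[
Q=\{(x,s):(s_*-t)^+\le s\le s_*,\ |x-x_*-v(s-s_*)|\le w\},
\]
with $w$ replaced by $C_0t$ in the dilute case.

On $Q$, the function $\varphi^+-\varphi^-$ varies by at most $C\Delta$, because its time derivative is $O(\delta)$. The function $y\mapsto\max_{\theta'}[\theta'y+\Phi(\theta')]$ has the maximizer $\theta'$ as its derivative, and its second derivative is at most $\kappa(\theta')$. Moreover $\kappa(\theta')\le C\kappa(\theta)$ for $|\theta'-\theta|\le u/2$. By \eqref{s3} we get
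\[
\varphi\le\varphi^\theta+C\kappa\Delta^2=\varphi^\theta+o(A)\qquad\mbox{on }Q.
\]
Also by \eqref{s3}, $\varphi^\theta$ is within $o(A)$ of its tangent plane at $(x_*,s_*)$ on $Q$. Let
\[
\Lambda(x,s)=\varphi(x_*,s_*)+\rho(x-x_*)-G(\rho)(s-s_*)-3A .
\]
By \eqref{gain},
\[
\varphi(x,s)\le\Lambda(x,s)+3A-c'u^m(s_*-s)+o(A)\qquad\mbox{on }Q.
\]

Suppose that $h\le\varphi$ up to time $s_*$. Then $h\le\Lambda+4A$ on $Q$. On the bottom of $Q$ we have $h\le\Lambda$. Indeed, if $s_*\ge t$, this follows from $u^mt=T^{\alpha/2}A$. If $s_*<t$, it follows from $h_0\le\varphi-S/2$ and $A=o(S)$.

We now apply the Markov property at the bottom of $Q$. Outside the dilute case, \eqref{s1} and \eqref{s2} allow us to use Lemma \ref{lem:local}(i), with $\sqrt w=A$. In the dilute case we use Lemma \ref{lem:local}(ii), whose error is at most $CT^{\eps+\alpha/4}\sqrt A\le A$. In both cases, w.o.p.,
\[
h_{s_*}(x_*)\le\Lambda(x_*,s_*)+A=\varphi(x_*,s_*)-2A .
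\]
This proves \eqref{claim}.

\medskip\noindent\emph{Step four: induction.} W.o.p., \eqref{claim} holds for all $(x_*,s_*)$ simultaneously, and neither $h$ nor $\varphi$ varies by more than $T^\eps$ in a unit of time on $[-C_2T,C_2T]$. The initial margin gives $h\le\varphi$ up to time $1$. If $h\le\varphi$ up to time $s_*$, then \eqref{claim} extends this inequality to time $s_*+1$, because $\eps<\alpha$. Hence $h_T\le\varphi(\cdot,T)$, which proves the proposition. \qed

\end{document}
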